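\documentclass{amsart}
\usepackage{amssymb}

\newcounter{lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[lemma]{Lemma}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{Proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{Notation}[lemma]{Notation}
\newtheorem{Remark}[lemma]{Remark}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\S{\mathcal S}
\def\N{\mathcal N}
\def\M{\mathcal M}
\def\m{\mathfrak m}
\def\rb{\bar\rho}
\def\Sh{\mathrm{Sh}}
\def\gr{\mathrm{gr}}
\def\Gr{\mathrm{Gr}}
\def\ad{\mathrm{ad}^0}
\def\Hom{\mathrm{Hom}}
\def\SL{\mathrm{SL}}
\def\JS#1#2{\left(\frac{#1}{#2}\right)}

\begin{document}
\title[Lattices of modular forms of half-integral weights]
{Lattices of modular forms of half-integral weights on $\SL(2,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
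\subjclass[2020]{Primary 11F37; secondary 11F20, 11F33, 11F80}

\begin{abstract}
Yang showed that the space $\eta^rM_s(1)$ of forms of weight $k+1/2$ is
isomorphic over $\C$, as a Hecke module, to a space of newforms of
weight $2k$ and level $6$ or $2$. In this paper, we compare the two
lattices of forms with integer coefficients at a prime $\ell$. If
$\ell\ge5$ and there is no integer $a$ with
$$
  \frac k{\ell+1}<a<\frac{k-1}{\ell-1},
$$
then a Shimura lift identifies the lattices at every maximal ideal above
$\ell$ whose Galois representation is absolutely irreducible over
$\Q(\zeta_\ell)$. This range of weights is exact: if such an integer
exists and $\ell\ge29$, the lattices are not isomorphic over $\Z_\ell$.
Over $\Z_2$, one explicit lift is an isomorphism in all weights.
\end{abstract}
\maketitle

\section{Introduction}
Let
$$
  \eta(\tau)=q^{1/24}\prod_{n=1}^\infty(1-q^n),\qquad q=e^{2\pi i\tau},
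$$
be Dedekind's eta function, and write $M_s(1)$ for the space of modular
forms of even weight $s$ on $\SL(2,\Z)$. For an odd integer $r$ with
$0<r<24$, the space
$$
  \S_{r,s}=\eta^rM_s(1)
$$
consists of cusp forms of weight $k+1/2$, where $k=(r-1)/2+s$. We assume
$k\ge2$, which excludes only the theta series $\eta$ and $\eta^3$. Put
$$
  (N,e,\chi)=\begin{cases}
  \left(6,24,\JS{12}\cdot\right),&\text{if }3\nmid r,\\
  \left(2,8,\JS{-4}\cdot\right),&\text{if }3\mid r,\end{cases}
  \qquad r_0=\frac{er}{24},\qquad
  \epsilon_p=-\JS p{r_0}\quad(p\mid N).
$$
Let $\N_{r,s}$ be the span of the newforms of weight $2k$ on
$\Gamma_0(N)$ with Atkin-Lehner eigenvalues $\epsilon_p$.

Shimura \cite{Shimura} attached to each Hecke eigenform of weight
$k+1/2$ an eigenform of weight $2k$, and Kohnen \cite{Kohnen} showed that
this correspondence is an isomorphism on his plus space. For the eta
multiplier, Yang \cite[Theorems 1 and 2]{Yang} proved by a comparison of
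traces that
\begin{equation}\label{eq:Yang}
  \S_{r,s}\simeq\N_{r,s},
\end{equation}
where, for each prime $p\nmid N$, the operator $\chi(p)T_{p^2}$ on the
left corresponds to $T_p$ on the right. We denote both operators by
$T_p$. Ahlgren, Andersen, and Dicks \cite{AAD} then constructed Shimura
lifts $\Sh_t:\S_{r,s}\to\N_{r,s}$, together with their analogues in higher
level, and Williams \cite{Williams} obtained a Kohnen-Zagier formula in
this setting.

The spaces $\S_{r,s}$ owe much of their interest to congruences for the
partition function (see \cite{GO}), and such applications take place
modulo a prime $\ell$. An identity of traces, however, determines a Hecke
module modulo $\ell$ only up to semisimplification. For instance,
\eqref{eq:Yang} does not say whether congruent newforms correspond to
congruent forms of half-integral weight. That question goes back to Hida.
For the theta multiplier, Maeda \cite{Maeda} found an example of such a
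congruence, and Dummigan \cite{Dummigan} lifted congruences under
additional hypotheses. Our aim is to find the weights in which
\eqref{eq:Yang} holds integrally.

Let $\S_{r,s}(\Z)$ and $\N_{r,s}(\Z)$ be the lattices of forms with integer
coefficients, and write $\S_{r,s}(R)$ and $\N_{r,s}(R)$ for their tensor
products with a ring $R$. They are modules over the ring $\T$ generated by
all $T_p$ with $p\nmid N$. A maximal ideal $\m$ of $\T$ above $\ell$ has a
semisimple Galois representation
$\rb:G_\Q\to\mathrm{GL}(2,\overline\F_\ell)$. We call $\m$ and $\rb$
\emph{exceptional} if $\rb$ is reducible over $\Q(\zeta_\ell)$. We call
$k$ \emph{$\ell$-admissible} if there is no integer $a$ with
\begin{equation}\label{eq:adm}
  \frac k{\ell+1}<a<\frac{k-1}{\ell-1}.
\end{equation}
The weights that are not admissible fill the intervals
$$
  [2\ell,2\ell+1],\quad[3\ell-1,3\ell+2],\quad[4\ell-2,4\ell+3],\quad\ldots,
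$$
and the largest admissible one is $(\ell^2+1)/2$.

\begin{Theorem}\label{thm:1}
Let $\ell\ge5$ be a prime and $\m$ be a non-exceptional maximal ideal of
$\T$ above $\ell$. Assume that $k$ is $\ell$-admissible or that
$T_\ell\notin\m$. Then, for some squarefree $t$, the Shimura lift
$$
  \Sh_t:\S_{r,s}(\Z)_\m\longrightarrow\N_{r,s}(\Z)_\m
$$
is an isomorphism of Hecke modules.
\end{Theorem}

The set of admissible weights cannot be enlarged.

\begin{Theorem}\label{thm:2}
Let $\ell\ge29$ be a prime and assume that $k$ is not $\ell$-admissible.
Then there is a maximal ideal $\m$ above $\ell$ such that
$\S_{r,s}(\Z)_\m$ and $\N_{r,s}(\Z)_\m$ are not isomorphic as Hecke modules.
If $r\notin\{1,3,21,23\}$, then $\m$ can be taken to be non-exceptional.
\end{Theorem}

At the prime $2$ there is no restriction, and the isomorphism is explicit.

\begin{Theorem}\label{thm:3}
For all $r$ and $s$, the lift $\Sh_{r_0}:\S_{r,s}(\Z_2)\to\N_{r,s}(\Z_2)$
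is an isomorphism. In particular, this single lift realizes
\eqref{eq:Yang}.
\end{Theorem}

For large $\ell$, exceptional ideals are easy to rule out.

\begin{Corollary}\label{cor}
Let $\ell\ge\max(5,2k-1)$ be a prime that, for some prime $p\mid N$, does
not divide
$$
  (4k-1)(4k-3)(p^k+\epsilon_p)(p^{k-1}+\epsilon_p).
$$
Then $\S_{r,s}(\Z_\ell)\simeq\N_{r,s}(\Z_\ell)$ as Hecke modules. In
particular, this holds for every prime $\ell\ge13$ in the case
$r\equiv-\ell\bmod24$, $2k=\ell-3$ that arises from the partition
function.
\end{Corollary}

\begin{Remark}
The conclusion of Theorem \ref{thm:1} is equivalent to multiplicity one
modulo $\ell$ (Lemma \ref{lem:criterion}). We do not settle the case of
exceptional ideals in admissible weights, nor the prime $3$. Some lower
bound on $\ell$ is needed in Theorem \ref{thm:2}, since $\S_{1,10}$ is
one-dimensional and $10$ is not $5$-admissible. The proof does apply to
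some smaller primes. For example, it shows that every $T_p$ acts as a
scalar on the two-dimensional space $\S_{9,18}(\F_{11})$.
\end{Remark}

The proof of Theorem \ref{thm:1} has three parts. When $\rb$ sees only
one Serre weight in weight $2k$, we follow Diamond's idea \cite{Diamond}
of deducing multiplicity one from the Taylor-Wiles method, in the form
given to it by Brochard \cite{Brochard}. When it sees two and $k<2\ell$,
we use theta cycles, duality, and a computation modulo $\ell^2$ with the
Wach modules of Berger, Li, and Zhu \cite{BLZ}. Finally, a formula for
$\Sh_t(E_2f)$ carries the result from $k$ to $k+\ell+1$ unless
$k\equiv0,-1\bmod\ell$. This is the source of condition \eqref{eq:adm}.

Section \ref{sec:prelim} collects facts about forms modulo $\ell$. Section
\ref{sec:TW} contains the Taylor-Wiles argument, and Section \ref{sec:low}
treats the weights $k<2\ell$. The three theorems and the corollary are
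proved in Section \ref{sec:compare}.

\section{Preliminaries}\label{sec:prelim}
In this section, we recall the Shimura lifts and then study forms modulo
$\ell$, first in half-integral weight and then in integral weight. We
write $\F=\overline\F_\ell$, $\omega$ for the cyclotomic character modulo
$\ell$, and $G_p$ for a decomposition group at $p$.

\subsection{Hecke operators and Shimura lifts}
Let $Q$ be prime to $6$, $\psi$ be an even character modulo $Q$, and $\nu$
be the multiplier of $\eta$. A cusp form $f$ of weight $k+1/2$ and
multiplier $\psi\nu^r$ on $\Gamma_0(Q)$ has an expansion
$\sum a(n)q^{n/e}$ over $n\equiv r_0\bmod e$. Let $n^\ast=\pm n$ be
congruent to $1$ modulo $4$. For primes $p\nmid N$ and positive squarefree
$t\equiv r_0\bmod e$, we have
\begin{gather}
  T_pf=\sum_n\Big(\chi(p)a(p^2n)+\JS{n^\ast}p\psi(p)p^{k-1}a(n)
  +\chi\psi^2(p)p^{2k-1}a\Big(\frac n{p^2}\Big)\Big)q^{n/e},
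  \label{eq:Hecke}\\
  \Sh_tf=\sum_{d,m\ge1}\psi(d)\JS dtd^{k-1}\chi(m)a(tm^2)q^{dm}.
  \label{eq:Sh}
\end{gather}

\begin{Proposition}[{\cite[Theorems 1.1 and 1.2]{AAD}}]\label{prop:AAD}
For $k\ge2$, the series $\Sh_tf$ is a cusp form of weight $2k$ and
character $\psi^2$ on $\Gamma_0(NQ)$, new at the primes dividing $N$. The
map $\Sh_t$ commutes with $T_p$ for every $p\nmid N$.
\end{Proposition}

For $p\mid N$, put $\alpha_p=-\epsilon_pp^{k-1}$. Formula \eqref{eq:Sh}
shows that $U_p$ acts on $\Sh_tf$ by $\psi(p)\alpha_p$. It also shows that,
over any ring, a series killed by every $\Sh_t$ is zero. Since the
$\alpha_p$ are integers, the usual duality gives
$\N_{r,s}(\Z)=\Hom(\T,\Z)$.

\begin{Lemma}\label{lem:criterion}
Let $\lambda:\T\to\F$ have kernel $\m$. The following are equivalent.
\begin{enumerate}
\item $\S_{r,s}(\Z)_\m\simeq\N_{r,s}(\Z)_\m$ as Hecke modules.
\item The $\lambda$-eigenspace of $\S_{r,s}(\F)$ is one-dimensional.
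\item Some $\Sh_t$ is an isomorphism at $\m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The eigenspaces of $\Hom(\T,\F)$ are lines, so (1) implies (2). Assume
(2), and choose $t$ such that $\Sh_t$ does not kill the eigenform. Then
$\Sh_t$ is injective on the generalized eigenspaces of $\lambda$ and of its
conjugates. It is bijective there by \eqref{eq:Yang}, and Nakayama's lemma
gives (3). Clearly (3) implies (1).
\end{proof}

\subsection{Forms of half-integral weight modulo $\ell$}
From here on, except in Section \ref{sec:two}, we assume $\ell\ge5$.

\begin{Notation}
Regard $r$ as a residue modulo $24$, and let $k\equiv(r-1)/2\bmod2$ be any
integer. Let $\M(k,r)$ be the space of $q$-expansions $\eta^rh$, where
$h\in\F[E_4,E_6,\eta^{-24}]$ is homogeneous of weight $k-(r-1)/2$. Let
$\S(k,r)$ be the subspace of series with only positive exponents, so that
$\S(k,r)=\S_{r,s}(\F)$. We omit $r$ when it is clear. The \emph{filtration}
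$w(f)$ is the least $k+1/2$ with $f\in\M(k)$. We put $\theta=q\,d/dq$ and
$$
  U\sum a(n)q^{n/e}=\sum a(\ell n)q^{n/e},\qquad
  V\sum a(n)q^{n/e}=\sum a(n)q^{\ell n/e}.
$$
\end{Notation}

Recall that $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv E_2$, and that modulo
$\ell$ the zeros of $E_{\ell-1}$ are simple and are not zeros of
$E_{\ell+1}$. Thus $\M(k)\subset\M(k+\ell-1)$. Since
$24\theta\eta=E_2\eta$, for $f\in\M(k)$ we have
\begin{equation}\label{eq:theta}
  \theta f-\frac{2k+1}{24}E_{\ell+1}f\in\M(k+2).
\end{equation}
Hence $w(\theta f)\le w(f)+\ell+1$, with equality if and only if
$\ell\nmid2w(f)$. If $\theta f=0$, then $f=Vg$ for a form $g$, and
$w(f)=\ell w(g)$. This follows from the case of integral weight \cite{Katz}
after division by a power of $\eta^\ell$. As $VUf=f-\theta^{\ell-1}f$, the
series $Uf$ is a form and
\begin{equation}\label{eq:U}
  w(Uf)\le\ell+(w(f)-1)/\ell.
\end{equation}
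Both $U$ and $V$ replace $r$ by $\ell r$ and change $k$ by $(\ell-1)/2$
modulo $\ell-1$.

For $p\nmid N\ell$, formula \eqref{eq:Hecke} with $\psi=1$ gives the action
of $T_p$ on $\M(k)$, and it depends only on $k$ modulo $\ell-1$. These
operators commute with $U$ and $V$, and $T_p\theta=p^2\theta T_p$. For
$k\ge2$ we have $T_\ell=\chi(\ell)U^2$. We write $\S(k)_{\rb}$ for the
generalized eigenspace of the $T_p$, $p\nmid N\ell$, that belongs to $\rb$.
For $k\le1$, the space $\S(k)$ is zero or spanned by $\eta$ or $\eta^3$,
whose representations are reducible. By a \emph{twisted embedding} we mean
a linear injection under which $T_p$ corresponds to $p^iT_p$, for a fixed
$i$ and all $p\nmid N\ell$.

Let $\langle P,f\rangle$ be the constant term of $Pf$. Every linear
functional on $\S(k,r)$ is $\langle P,\cdot\rangle$ for a finite sum $P$ of
negative powers of $q$ with exponents in $-r/24+\Z$. By Serre duality on
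the $j$-line, this functional is zero if and only if $P$ is the principal
part of an element of $\M(1-k,-r)$. By \eqref{eq:Hecke}, the adjoint of
$T_p$ is $p^{2k-1}T_p$, the latter formed with $1-k$ in place of $k$.

The next lemma is a part of Tate's theory of theta cycles; compare
\cite{Jochnowitz}.

\begin{Lemma}\label{lem:theta}
Let $0\le n\le\ell-2$ and $2(k+n)\equiv1\bmod\ell$. Then $\theta^n$ maps
$\S(k)$ into $\S(k+2n)$, and it maps $\S(k)\cap\ker U$ injectively into
$\S(k+2n-\ell+1)$.
\end{Lemma}

\begin{proof}
Put $\kappa=k+1/2$. Over $\Z[1/6]$ we have \cite[Section 5.2]{Zagier}
$$
  \theta^nf=\sum_{i=0}^n\binom ni(\kappa+n-1)\cdots(\kappa+n-i)
  \Big(\frac{E_2}{12}\Big)^if_{n-i},
$$
with $f_m$ modular of weight $\kappa+2m$. The terms with $i\ge1$ vanish
modulo $\ell$, which gives the first claim. Now let $Uf=0$, so that
$f=\theta^{\ell-1}f$. If $w(\theta^nf)$ were $\kappa+2n\equiv n+1$, then
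each of the next $\ell-1-n$ applications of $\theta$ would raise the
filtration, and we could not return to $f$.
\end{proof}

The proof of the second part of the next lemma is modelled on Tango's
study of the Frobenius map on cohomology \cite{Tango}.

\begin{Lemma}\label{lem:U}
\begin{enumerate}
\item Only exceptional representations occur in $\S(k)\cap\ker U$ when
$k\le(\ell+1)/2$, and in $\S(k)\cap\ker\theta$ when $k<2\ell$.
\item Let $k\ge2$, $k'=k\pm(\ell-1)/2$, and $2\le k'\le\ell$. Then $U$ maps
$\S(k,r)$ into $\S(k',\ell r)$, and the dual of the cokernel has a twisted
embedding into $\S(\ell+2-k,-r)\cap\ker U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may assume $k\ge2$. Lemma \ref{lem:theta} with $n=(\ell+1)/2-k$
embeds the first space in $\S(2-k)$. The second consists of forms $Vg$
with $w(g)<2$.

(2) The inclusion follows from \eqref{eq:U}. Let $\langle P,\cdot\rangle$
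be a functional on $\S(k')$ that kills $U\S(k)$. Then
$\langle VP,\cdot\rangle$ kills $\S(k)$, so $VP$ is the principal part of a
unique $g\in\M(1-k)$. As $\theta V=0$ and $U\theta=0$, the form $\theta g$
lies in $\S(\ell+2-k)\cap\ker U$. We send the functional to $\theta g$.

If the functional is zero, then $P$ is the principal part of some
$g_0\in\M(1-k')$. The form $g-Vg_0$ has negative weight and no pole, so it
vanishes and $\theta g=0$. Conversely, if $\theta g=0$, then $g=Vg_0$ with
$w(g_0)<0$. Since $w(g_0)\equiv3/2-k'\bmod(\ell-1)$ and $k'\le\ell$, we get
$g_0\in\M(1-k')$, and the functional is zero. Thus the map is well defined
and injective. Each step respects the $T_p$ up to a twist.
\end{proof}

\begin{Lemma}\label{lem:dual}
For $\ell+1\le k\le(3\ell-1)/2$, the quotient of $\S(k,r)$ by
$\S(k-\ell+1,r)+\theta\S(k-\ell-1,r)$ has a twisted embedding into the dual
of $\S(2\ell+1-k,-r)$.
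\end{Lemma}

\begin{proof}
We have $\ell\nmid2(k-\ell-1)+1$, and $E_{\ell-1}$ and $E_{\ell+1}$ have no
common zero. By \eqref{eq:theta}, every $f\in\S(k)$ is therefore
$g_1+\theta g_2$ with $g_1\in\M(k-\ell+1)$ and $g_2\in\M(k-\ell-1)$, and
$g_2$ is unique modulo $\M(k-2\ell)$. So the functional
$\langle g_2,\cdot\rangle$ on $\S(2\ell+1-k)$ depends only on $f$. It
vanishes exactly when $g_2$ can be chosen in $\S(k-\ell-1)$, and then
$g_1\in\S(k-\ell+1)$.
\end{proof}

\subsection{Serre weights}\label{sec:weights}
Let $\rb$ be a non-exceptional representation, some twist of which by a
power of $\omega$ comes from a cusp form on $\Gamma_0(N)$. Consider pairs
$(v,i)$ with $v$ even and $i\in\Z/(\ell-1)\Z$. Such a pair is a
\emph{weight of $\rb$} if $2\le v\le\ell+1$ and $\rb\otimes\omega^{-i}$
comes from a cusp form of weight $v$ and level prime to $\ell$.

\begin{Lemma}\label{lem:weights}
Let $(v,i)$ be a weight of $\rb$. Then $v\ge4$. If $v=\ell+1$, then
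$\rb\otimes\omega^{-i}$ is tr\`es ramifi\'ee at $\ell$ and $\rb$ has no
other weight. In general there is at most one other weight. If it exists,
then either $\rb|_{G_\ell}$ is irreducible and it is $(\ell+3-v,i+v-2)$, or
$\rb|_{G_\ell}$ is split and it is $(\ell+1-v,i+v-1)$.
\end{Lemma}

\begin{proof}
The conductor of $\rb$ divides $6$, and $S_2(\Gamma_1(6))=0$. By the
optimization of weight and level \cite{Edixhoven,Ribet}, no
$\rb\otimes\omega^{-i}$ has Serre weight $2$. This excludes $v=2$ and gives
the assertion on ramification. By theorems of Deligne and Fontaine
\cite[Theorems 2.5 and 2.6]{Edixhoven}, the restriction of
$\rb\otimes\omega^{-i}$ to inertia at $\ell$ is
\begin{equation}\label{eq:inertia}
  \begin{pmatrix}\omega^{v-1}&\ast\\0&1\end{pmatrix}\qquad\text{or}\qquad
  \omega_2^{v-1}\oplus\omega_2^{\ell(v-1)},
\end{equation}
according as the form is ordinary or not, where $\omega_2$ is a fundamental
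character of level $2$. Comparing these shapes for two weights gives the
rest.
\end{proof}

\begin{Definition}
The \emph{constituents} of an even integer $w\ge4$ are the following pairs,
counted with multiplicity. If $w\le\ell+1$, the only one is $(w,0)$.
Otherwise write $w=v+i(\ell+1)$ with $2\le v\le\ell+1$. The constituents
are then those of $w-\ell+1$, together with $(v,i)$ and
$(\ell+1-v,i+v-1)$.
\end{Definition}

Let $\Gamma$ lie between $\Gamma_1(M)$ and $\Gamma_0(M)$, with
$\ell\nmid M$. We use Serre's description of forms on the supersingular
locus \cite[Section 7]{Edixhoven}. It shows that the filtration of
$S_w(\Gamma,\F)_{\rb}$ by weight can be refined to one with a graded piece
for each constituent $(v,i)$ of $w$. As a module for the Hecke operators
away from $M\ell$, this piece is a twist of
$S_v(\Gamma,\F)_{\rb\otimes\omega^{-i}}$ or of its dual.

For $c=(v,i)$, let $d(c)$ be the number of newforms of weight $v$ on
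$\Gamma_0(N)$ with representation $\rb\otimes\omega^{-i}$. A number of
newforms is a fixed linear combination of the dimensions at the levels
dividing $N$. Hence $\rb$ comes from exactly $\sum d(c)$ newforms of weight
$w$, the sum being over the constituents of $w$. For any of them, a
Frobenius element at $p\mid N$ has trace $(p+1)\alpha_p\ne0$ in $\rb$, so
they all have the same Atkin-Lehner signs. If these are the signs attached
to $r$, then \eqref{eq:Yang} gives
\begin{equation}\label{eq:dim}
  \dim\S(k,r)_{\rb}=\sum_{c\text{ constituent of }2k}d(c).
\end{equation}
(When $s<0$, both sides of \eqref{eq:Yang} are zero, by a count of
dimensions for $k\le9$.) The condition on the signs is preserved by the
inclusions, by $U$, and by $\theta$, because the first two leave
$\alpha_p$ unchanged modulo $\ell$ and $\theta$ multiplies it by $p^2$. So
we may use \eqref{eq:dim} for the source and the target of any of these
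maps, once $\rb$ occurs in one of them.

\begin{Notation}
For $2\le k<2\ell$, write $2k=u+j(\ell-1)$ with $4\le u\le\ell+1$ and
$0\le j\le3$, and put $\S[u,j]=\S(k)$. For $i\in\Z$, set
$$
  c_{2i}=(u-2i,\,i),\qquad c_{2i-1}=(\ell+1-u+2i,\,u-1-i).
$$
\end{Notation}

These pairs are distinct. Apart from pairs with $v\le2$, the constituents
of $2k$ are $c_0,\ldots,c_{2j}$. The one exception is $(u,j)=(4,3)$, where
$c_5$ and $c_6$ are replaced by a second copy of $(\ell-1,2)$. By Lemma
\ref{lem:weights}, if two of the $c_m$ are weights of $\rb$, then they are
consecutive, say $c_m$ and $c_{m+1}$. In that case $\rb|_{G_\ell}$ is
irreducible if $m$ is even and split if $m$ is odd.

\section{Freeness over the Hecke algebra}\label{sec:TW}
In this section, we prove multiplicity one in the cases accessible to the
Taylor-Wiles method. We begin with a local computation.

\subsection{A family of crystalline representations}
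Let $\F_0\subset\F$ be a finite field and $W$ be its ring of Witt vectors.

\begin{Lemma}\label{lem:local}
Let $\ell+4\le h\le2\ell-3$, $x\in W$, and $\Lambda=W[[X-x]]$. There is a
representation $\mathbf V$ of $G_\ell$ on $\Lambda^2$ whose specialization
at each point $X=y$ is a lattice in the irreducible crystalline
representation with Hodge-Tate weights $0,h$ and Frobenius polynomial
$Y^2-\ell yY+\ell^h$. Suppose that the residual trace of $\mathbf V$ is the
sum of two distinct characters with values in $\F_0$. Then, for
$y\in x+\ell W$, the trace at $X=y$ is not congruent modulo $\ell^2$ to a sum
of two characters.
\end{Lemma}

\begin{proof}
Let $\varphi(\pi)=(1+\pi)^\ell-1$ and $\xi=\varphi(\pi)/\pi$. Put
$\lambda_-=\prod_{n\ge0}\varphi^{2n}(\xi)/\ell$ and
$\lambda_+=\varphi(\lambda_-)$, and let $z\in\Z_\ell[\pi]$ be the truncation
of $\ell(\lambda_-/\lambda_+)^h$ modulo $\pi^h$. Berger, Li, and Zhu
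\cite[Section 3]{BLZ} construct over $\Z_\ell[[X]]$ a family of Wach modules
with
$$
  \varphi(e_1)=\xi^he_2,\qquad\varphi(e_2)=-e_1+Xze_2,
$$
and the dual of the associated representation has the stated
specializations. They use the topological nilpotence of $X$ only to invert
the operator $H\mapsto H-\ell^hP_0HP_0^{-1}$, where
$P_0=\left(\begin{smallmatrix}0&-1\\ \ell^h&\ell X\end{smallmatrix}\right)$.
This operator is unipotent modulo $\ell$ whatever $X$ is. So the
construction works over $\Lambda$ and gives $\mathbf V$.

If $x\in\ell W$, the residual representation is induced from $\omega_2^h$
and is irreducible \cite[Section 4.1]{BLZ}. We may thus assume that $y$ is a
unit. Consider the $(\varphi,\Gamma)$-module at $X=y$ modulo $\ell^n$. If a
vector generating a direct summand is multiplied by a unit $c$ under
$\varphi$, then both its coordinates are units. After scaling, it is
$e_2-c^{-1}e_1$, where
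\begin{equation}\label{eq:c}
  c=yz-\xi^h/\varphi(c),\qquad c\in(W/\ell^n)((\pi))^\times.
\end{equation}
Up to degree $h$, the only non-integral factor of $\lambda_-/\lambda_+$ is
$\xi/\ell$, and its only non-integral term is $\pi^{\ell-1}/\ell$. Hence
$z(0)=\ell$ and $z\equiv h\pi^{\ell-1}\bmod(\ell,\pi^\ell)$.

Take $n=1$, and let $b$ be the order of $c$ at $\pi=0$. The three terms of
\eqref{eq:c} have orders $b$, $\ell-1$, and $(\ell-1)h-\ell b$. If
$b>\ell-1$, then $\ell\mid h-1$. If $b<\ell-1$, then
$b=(\ell-1)h/(\ell+1)$. Both are impossible, so $b=\ell-1$. The difference
of two distinct solutions would have order $b_0=2\ell-h$, which is less than
$\ell-1$. So there is only one stable line, and the reduction modulo $\ell$
is not split.

Suppose that the trace modulo $\ell^2$ is a sum of two characters. In a
basis that diagonalizes an element with distinct residual eigenvalues, every
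product of an upper right entry and a lower left entry vanishes modulo
$\ell^2$. One such entry is a unit, since the reduction is not split. So the
representation is triangular modulo $\ell^2$, and \eqref{eq:c} has a solution
for $n=2$.

Write it as $c=c'+\ell\delta$ with $c'\in\pi^{\ell-1}W[[\pi]]^\times$ and
$\delta\in\F_0((\pi))$. The element $\xi^h/\varphi(c')$ is a unit times
$\xi^{h-\ell+1}/\pi^{\ell-1}$, and so is divisible by $\pi$ modulo $\ell^2$.
Therefore $yz-c'-\xi^h/\varphi(c')$ is, modulo $\ell^2$, a power series with
constant term $\ell y$. Equation \eqref{eq:c} now says that
$$
  \delta-\gamma\,\pi^{-(\ell-1)b_0}\varphi(\delta)
$$
has order $0$, for a certain $\gamma\in\F_0[[\pi]]^\times$. If $\delta$ has
order at least $b_0$, then so does this expression. Otherwise its order is
that of the second term, which is congruent to $b_0$ modulo $\ell$. As
$0<b_0<\ell$, both cases give a contradiction.
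\end{proof}

\subsection{The Taylor-Wiles argument}
We use Brochard's criterion \cite[Theorem 1.1]{Brochard}: if $A\to R$ is a
local homomorphism of Noetherian local rings, and the embedding dimension of
$R$ is at most that of $A$, then every finitely generated $R$-module that is
flat over $A$ is free over $R$. Put $\Sigma(w)=S_w(\Gamma_0(N),\F)$.

\begin{Proposition}\label{prop:TW}
Let $\lambda:\T\to\F$ have a non-exceptional representation $\rb$. Assume
one of the following.
\begin{enumerate}
\item[(a)] Exactly one constituent of $2k$ is a weight of $\rb$.
\item[(b)] $\lambda(T_\ell)\ne0$.
\item[(c)] $k<2\ell$, $j=1$, and $c_1$ and $c_2$ are weights of $\rb$.
\end{enumerate}
Then the $\lambda$-eigenspace of $\S(k)$ is one-dimensional. Moreover, every
generalized $\lambda$-eigenform $G\in\Sigma(2k)$ with $U_pG=\alpha_pG$ for
$p\mid N$ lies in $\N_{r,s}(\F)$.
\end{Proposition}

\begin{proof}
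Let $\F_0$ contain the values of $\lambda$ and all eigenvalues of $\rb$, and
identify $\overline\Q_\ell$ with $\C$. Write $\ad$ for the trace zero
adjoint of $\rb$ and $h^0_p=\dim H^0(G_p,\ad)$.

\emph{Step 1: auxiliary primes.} Since $\rb$ is not exceptional, there is a
squarefree integer $Q$ with the following properties (see the proofs of
\cite[Theorem 2.49]{DDT} and \cite[Proposition 3.2.5]{Kisin}). Each prime
$p\mid Q$ is $1$ modulo $\ell$, and $\rb(\mathrm{Frob}_p)$ has distinct
eigenvalues $\beta_p^{\pm1}$. Also, no nonzero class in $H^1(G_\Q,\ad(1))$
that is unramified outside $N\ell$ is trivial at every $p\mid Q$. Let $n_Q$
be the number of primes dividing $Q$, let $\Delta$ be the largest quotient
of $(\Z/Q\Z)^\times$ of $\ell$-power order, and let $\Gamma_Q$ be the kernel
of $\Gamma_0(Q)\to\Delta$. The ring $W[\Delta]$ has embedding dimension
$n_Q+1$.

\emph{Step 2: the module.} Let $L$ be the $W$-module of cusp forms of weight
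$k+1/2$ and multiplier $\nu^r$ on $\Gamma_Q$ with coefficients in $W$.
Division by $\eta^r$ identifies $L$ with the module of forms of weight $s$
having a pole of order at most $\lfloor rb/24\rfloor$ at each cusp of width
$b$. These are the sections of a line bundle on the modular curve of
$\Gamma_Q$ over $W$. As $Q$ is squarefree and $\ell\ge5$, this curve is an
\'etale $\Delta$-cover of $X_0(Q)$, and the bundle is pulled back from
$X_0(Q)$. Its $H^1$ vanishes, being dual on the special fibre to a space of
holomorphic forms of weight $3/2-k<0$. So $L$ is the kernel of a surjection
between the two terms of a \v Cech complex, both flat over $W[\Delta]$.
Hence $L$ is free over $W[\Delta]$. By \eqref{eq:Hecke}, it is stable under
the $T_p$.

Let $\T_Q$ be the $W$-algebra of all Hecke and diamond operators on
$S_{2k}(\Gamma_0(N)\cap\Gamma_Q)$, localized at the maximal ideal given by
$\lambda(T_p)$ for $p\nmid NQ$, by $\alpha_p$ for $p\mid N$, and by $\beta_p$
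for $p\mid Q$. Let $[d]\in\Delta$ be the square root of the diamond operator
$\langle d\rangle$, and put
$$
  R=\T_Q/(U_p-\alpha_p[p]:p\mid N).
$$
By Proposition \ref{prop:AAD} and the joint injectivity of the lifts, $R$
acts on the corresponding localization of $L$. Let $M$ be the $W$-dual of
this localization. It is an $R$-module, free over $W[\Delta]$.

\emph{Step 3: the embedding dimension of $R$ is at most $n_Q+1$.} Let $\rho$
be the Galois representation over $\T_Q$, twisted by the character
$\mathrm{Frob}_p\mapsto[p]^{-1}$ so that its determinant is a power of the
cyclotomic character. A tangent vector $R\to\F_0[\varepsilon]$ gives a class
in $H^1(G_\Q,\ad)$.

This map is injective. Indeed, for $p\mid Q$ the untwisted representation
is, on $G_p$, the sum of two characters, one of them unramified with value
$U_p$ at Frobenius. So a tangent vector with trivial class is constant on
$\Delta$ and on all Hecke operators away from $\ell$. Its $q$-expansion is
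then $F+\varepsilon F_1$ with $\theta F_1=0$. Now $T_\ell$ lowers every
filtration greater than $\ell+1$. By Section \ref{sec:weights}, in each of
the cases (a), (b), and (c), either $T_\ell=0$ in $\T_Q/\ell$, or all forms
modulo $\ell$ belonging to $\T_Q$ have filtration at most $\ell+1$. In the
first case the tangent vector is zero. In the second it is zero as well,
since the filtration of a nonzero $F_1$ would be an even multiple of $\ell$.

For $p\mid N\ell$, let $L_p$ be the image of the tangent space in
$H^1(G_p,\ad)$. For $p\mid Q$ we impose no condition, and there
$\dim H^1(G_p,\ad)=h^0_p+1$. The dual Selmer group is zero by Step 1. So the
Greenberg-Wiles formula \cite[Section 2.3]{DDT} bounds the dimension of the
tangent space of $R/\ell$ by
\begin{equation}\label{eq:GW}
  n_Q-1+\sum_{p\mid N\ell}(\dim L_p-h^0_p).
\end{equation}

Let $p\mid N$, so that $p^2\not\equiv1\bmod\ell$. If $\rb$ is ramified at
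$p$, then $H^1(G_p,\ad)=0$. If it is unramified, this group has dimension
$2$ and $h^0_p=1$. Over $R$, every Frobenius element has the eigenvalues
$\alpha_p$ and $p\alpha_p$, so $L_p$ does not contain the unramified line.
Either way, $\dim L_p\le h^0_p$.

Consider $\ell$ in the cases (a) and (b). By Section \ref{sec:weights}, a
twist of each tangent vector comes from the Hecke algebra of a fixed weight
$v\le\ell+1$ and of level prime to $\ell$. If $v\le\ell-1$, the twisted
deformation is Fontaine-Laffaille, and $\dim L_\ell\le h^0_\ell+1$ by
\cite[Section 2.4.1]{CHT}. If $v=\ell+1$, it has an unramified quotient of
rank one. This quotient is constant, because a tr\`es ramifi\'ee class has
nonzero cup product with the unramified class. Only the extension class in
the plane $H^1(G_\ell,\omega)$, taken up to scaling, can vary, and so
$\dim L_\ell\le1$. Thus \eqref{eq:GW} is at most $n_Q$, as required.

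In the case (c), we have $6\le u\le\ell-1$, so Lemma \ref{lem:local} applies
with $h=2k-1$. Since $T_\ell=0$ in $\T_Q/\ell$, we can send $X$ to
$T_\ell/(\ell[\ell])$ and obtain a map $\Lambda\to\T_Q$ for a suitable $x$.
It takes the trace of $\mathbf V$ to that of $\rho|_{G_\ell}$. Indeed, both
traces act semisimply on cusp forms, and they agree on each eigenform
\cite[Section 4.2]{BLZ}. Now $\rb|_{G_\ell}$ is the sum of two characters
whose ratio $\mu$ is $\omega^{u-3}$ on inertia. The group
$H^1(G_\ell,\ad)$ is the sum of $H^1(G_\ell,\F_0)$ and the two lines
$H^1(G_\ell,\mu^{\pm1})$. The first component of a class is determined by the
trace, hence by the image of $X$. So $\dim L_\ell\le3=h^0_\ell+2$, and
\eqref{eq:GW} is at most $n_Q+1$.

It remains to see that, in the case (c), $\ell$ lies in the square of the
maximal ideal of $R$. If not, there is a $W$-algebra homomorphism
$R\to W/\ell^2$. It gives a representation of $G_\ell$ whose off-diagonal
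entries are divisible by $\ell$. The diagonal entries are then characters,
contrary to Lemma \ref{lem:local}.

\emph{Step 4: the rank.} By Brochard's criterion, $M$ is free over $R$. The
module of coinvariants $M_\Delta$ is free of the same rank over
$R_\Delta=R\otimes_{W[\Delta]}W$, and it is dual to the localization of
$L^\Delta$, which consists of forms on $\Gamma_0(Q)$. A newform $F$ that
contributes to it has level prime to $Q$, because $\beta_p\ne\beta_p^{-1}$.
So $F$ is one of the newforms in $\N_{r,s}$ that reduce to $\lambda$. Let $d$
be their number.

By Waldspurger's description of the cuspidal spectrum \cite{Waldspurger},
the genuine cusp forms with the eigenvalues of $F$ at almost all primes form
a direct sum of irreducible representations. At $p\mid Q$, all of these have
the same component, an irreducible unramified principal series. Its vectors
of levels $1$ and $p$ form spaces of dimensions $1$ and $2$. By
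\eqref{eq:Yang}, the forms on $\Gamma_0(Q)$ belonging to $F$ thus form a space
of dimension $2^{n_Q}$. It is spanned by the stabilizations of the eigenform
of level one, and exactly one of them survives the localization. Hence
$M_\Delta$ has rank $d$ over $W$ and carries $d$ distinct systems of
eigenvalues. It follows that $M\simeq R$ and that $R_\Delta$ is free of rank
$d$ over $W$.

In particular, the eigenspace of $R$ in $L\otimes\F$ is a line. The operator
$\prod_{p\mid Q}(T_p-\beta_p^{-1})$, with $T_p$ taken at level $Q$, maps the
$\lambda$-eigenspace of $\S(k)$ into this line. It is injective, since by
\eqref{eq:Hecke} each factor multiplies the first nonzero coefficient $a(n)$
by $\beta_p-\JS{n^\ast}p\ne0$. This proves the first claim. Likewise,
stabilization embeds the space of forms $G$ in the second claim into
$\Hom_W(R_\Delta,\F)$. So that space has dimension at most $d$, and it equals
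the $d$-dimensional generalized eigenspace of $\N_{r,s}(\F)$ that it contains.
\end{proof}

\section{Multiplicity one for $k<2\ell$}\label{sec:low}
In this section, $2\le k<2\ell$ and $\rb$ is not exceptional. The operator
$\theta$ is injective on $\Sigma(2k)$, because its kernel comes from cusp
forms of weight $2$ \cite{Katz}. By duality, $\T\otimes\F$ is generated by
the $T_p$ with $p\nmid N\ell$. So an eigenvector of these operators, in
$\S(k)$ or in its dual, is also an eigenvector of $T_\ell$. In particular,
multiplicity one passes from the target of a twisted embedding to its source.

By Lemma \ref{lem:U}, $\theta$ is injective on $\S(k)_{\rb}$, and
\begin{equation}\label{eq:Umaps}
\begin{split}
  &U:\S[u,0]_{\rb}\longrightarrow\S[u,1]_{\rb}\ \text{ is injective},\\
  &U:\S[u,j]_{\rb}\longrightarrow\S[u,j-1]_{\rb}\
  \text{ is surjective for }j=1,2.
\end{split}
\end{equation}
Note also that $T_\ell$ is nilpotent on $\S(k)_{\rb}$ when $\rb|_{G_\ell}$ is
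irreducible.

\begin{Proposition}\label{prop:low}
Assume that $j\le2$, or that $j=3$ and $c_3$ is a weight of $\rb$. Then the
eigenforms in $\S[u,j]_{\rb}$ span a space of dimension at most one.
\end{Proposition}

\begin{proof}
We may assume that $\rb$ occurs. By Proposition \ref{prop:TW}(a), we may also
assume that two constituents $c_m$ and $c_{m+1}$ are weights of $\rb$. In
particular, $j\ge1$.

\emph{Case $j=1$, $m=1$.} This is Proposition \ref{prop:TW}(c).

\emph{Case $j=1$, $m=0$.} An eigenform $f$ satisfies $U^2f=0$, so $Uf=0$ by
\eqref{eq:Umaps}. By \eqref{eq:dim} and \eqref{eq:Umaps}, the kernel of $U$ on
$\S[u,1]_{\rb}$ has dimension $d(c_1)$. Lemma \ref{lem:theta} with
$n=(u-2)/2$ embeds $\S[\ell+3-u,0]_{\rb\otimes\omega^{2-u}}$ in this kernel.
The two dimensions agree, so we are reduced to $j=0$.

\emph{Case $j=2$, $m=0$ or $1$.} By \eqref{eq:dim} and \eqref{eq:Umaps}, $U$
is an isomorphism onto $\S[u,1]_{\rb}$.

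\emph{Case $j=2$, $m=3$.} Here $u\ge8$ and $\S[u,1]_{\rb}=0$, so $U$ kills
our space. Lemma \ref{lem:theta} with $n=(\ell+3-u)/2$ embeds it in
$\S[\ell+7-u,1]$.

\emph{Case $j=2$, $m=2$.} Neither $c_0$ nor $c_4$ is a weight, so $\rb$ does
not occur in $\S(k-\ell+1)+\theta\S(k-\ell-1)$. Put $u'=\ell+5-u$. Lemma
\ref{lem:dual} embeds our space in the dual of $\S[u',1]_{\rb'}$ for a twist
$\rb'$ of $\rb$. An eigenvector in this dual is killed by $T_\ell$. By
\eqref{eq:Umaps}, it therefore vanishes on
$$
  U^2\S[u',1]_{\rb'}=U\S[u',0]_{\rb'}.
$$
Lemma \ref{lem:U}(2) gives a twisted embedding of the space of such
functionals into $\S(\ell+2-u'/2)=\S[u,1]$, and we are reduced to $j=1$.

\emph{Case $j=3$.} If $u=4$, then $c_3=(\ell+1,1)$ is the only weight. So
$u\ge6$, and $m$ is $2$ or $3$. Lemma \ref{lem:theta} with $n=(u-4)/2$ embeds
$\S[\ell+7-u,2]_{\rb\otimes\omega^{4-u}}$ in our space. Adding $u-4$ to the
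second coordinate turns the five constituents of the source into
$c_5,c_4,\ldots,c_1$. By \eqref{eq:dim} the embedding is onto, and we are
reduced to $j=2$.
\end{proof}

\begin{Lemma}\label{lem:both}
Assume that $\rb|_{G_\ell}$ is irreducible and that $\rb$ has two weights. If
$d(c)\ne0$ for one of them, then $d(c)\ne0$ for both.
\end{Lemma}

\begin{proof}
If not, we may twist so that the weights are $c_0=(u,0)$ and $c_1$, with
$d(c_0)=0\ne d(c_1)$. For a suitable $r$, the space $\S[u,1]_{\rb}$ is then
nonzero and is killed by $U$. So $T_\ell$ is divisible by $\ell$ on the
corresponding part of the lattice, and $\rb$ comes from a newform of weight
$u+\ell-1\in[\ell+3,2\ell]$ and slope at least $1$. By the theorem of Berger
and Breuil \cite[Th\'eor\`eme 5.2.1]{Berger}, $\rb|_{G_\ell}$ is reducible if
the slope is $1$, and is induced from $\omega_2^{u+\ell-2}$ if it is larger.
Both contradict \eqref{eq:inertia} for the weight $(u,0)$.
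\end{proof}

\section{Comparison of lattices}\label{sec:compare}

\subsection{Admissible weights}
Put
$$
  \gr(k)=\S(k)/\S(k-\ell+1),\qquad\Gr(k)=\Sigma(2k)/\Sigma(2k-2\ell+2).
$$
For $k\ge2$, the reduction of \eqref{eq:Sh} depends only on $k$ modulo
$\ell-1$. So for non-exceptional $\rb$, each $\Sh_t$ induces a map
$\gr(k)_{\rb}\to\Gr(k)$.

\begin{Lemma}\label{lem:E2}
Let $k\ge2$ and let $\rb$ be non-exceptional. Multiplication by $E_{\ell+1}$
embeds $\gr(k)_{\rb}$ in $\gr(k+\ell+1)_{\rb\otimes\omega^2}$. There is a linear
map $\mathcal D:\Gr(k)\to\Gr(k+\ell+1)$ such that
$$
  \Sh_t(E_{\ell+1}f)=\frac te\,\mathcal D(\Sh_tf)
$$
for all $t$ and all $f\in\gr(k)_{\rb}$. It is injective if
$k\not\equiv0,-1\bmod\ell$.
\end{Lemma}

\begin{proof}
We first work in characteristic zero. Let $f\in\S_{r,s}(\Z)$ and $G=\Sh_tf$.
We apply \eqref{eq:Hecke} and \eqref{eq:Sh} to $\theta f$ and $E_2f$ with
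$k+2$ in place of $k$. This gives $T_p\theta f=p^2\theta T_pf$ and
$\Sh_t\theta f=(t/e)\theta^2G$. Put
$$
  \mathcal DG=4E_2\,\theta G-\frac k3E_2^2G.
$$
By Ramanujan's identity $12\theta E_2=E_2^2-E_4$, the series
$$
  \theta f-\frac{2k+1}{24}E_2f\qquad\text{and}\qquad
  \theta^2G-\frac{2k+1}{24}\mathcal DG
$$
are cusp forms of weights $k+5/2$ and $2k+4$. Dividing by $(2k+1)/24$, we
find that
$$
  T_p(E_2f)-p^2E_2T_pf\qquad\text{and}\qquad
  \Sh_t(E_2f)-\frac te\mathcal DG
$$
are cusp forms of these weights. Their coefficients lie in $\Z[1/6]$, so we
may reduce them modulo $\ell$, even when $\ell\mid2k+1$. The reductions vanish
in $\gr(k+\ell+1)$ and $\Gr(k+\ell+1)$. As $E_{\ell+1}$ is prime to
$E_{\ell-1}$, this proves the first two assertions.

For $G\in\Sigma(w)$, the form $\mathcal DG$ lies in $\Sigma(w+2\ell+2)$ and is
congruent to $\frac13(w-k)E_{\ell+1}^2G$ modulo $\Sigma(w+\ell+3)$. For $w=2k$
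and $w=2k-\ell+1$, the factor is $k/3$ and $(k+1)/3$. This proves the last
assertion.
\end{proof}

\begin{Proposition}\label{prop:graded}
Let $k\ge2$ be $\ell$-admissible and $\rb$ be non-exceptional. Then some
$\F$-linear combination of the lifts $\Sh_t$ with $\ell\nmid t$ is injective as
a map $\gr(k)_{\rb}\to\Gr(k)$.
\end{Proposition}

\begin{proof}
We may assume $\gr(k)_{\rb}\ne0$. Suppose first that Proposition
\ref{prop:low} applies. The eigenform in $\S(k)_{\rb}$ is not killed by
$\theta$, so it is not killed by some $\Sh_t$ with $\ell\nmid t$. This lift is
injective on $\S(k)_{\rb}$. If $\Sigma(2k-2\ell+2)_{\rb}=0$, we are done.
Otherwise $j\ge2$, and the weights of $\rb$ are $c_{2j-4}$ and $c_{2j-3}$, so
that $\rb|_{G_\ell}$ is irreducible. By Lemma \ref{lem:both}, $\rb$ occurs in
$\S(k-\ell+1)$, where Proposition \ref{prop:TW}(a) applies. Let
$f\in\S(k)_{\rb}$ have $\Sh_tf\in\Sigma(2k-2\ell+2)$. By the second claim of
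that proposition, $\Sh_tf$ lies in the reduction of the space of newforms of
weight $2k-2\ell+2$. The $\rb$-part of that reduction is
$\Sh_t\S(k-\ell+1)_{\rb}$, by \eqref{eq:Yang}. Hence $f\in\S(k-\ell+1)$, as
required.

In the remaining cases, either $k\ge2\ell+2$, or $j=3$ and $c_3$ is not a
weight of $\rb$. We use induction on $k$. The weights that are not admissible
are those with
\begin{equation}\label{eq:bad}
  a(\ell-1)+2\le k\le a(\ell+1)-1
\end{equation}
for some $a$. This set is stable under adding $\ell\pm1$, and it contains
$a\ell$ and $a\ell+1$ for all $a\ge2$. So $k'=k-\ell-1\ge2$ is admissible, and
$k'\not\equiv0,-1\bmod\ell$.

Take the constituents that contribute to $\gr(k')$ in \eqref{eq:dim}, and add
$2$ to their second coordinates. If $k\ge2\ell+2$, we get those that
contribute to $\gr(k)$, by the definition of constituents. If $j=3$, we get
all of them except $c_3$ and pairs with $v\le2$. Indeed, we get $c_4,c_5,c_6$
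for $u\ge8$, the pair $(\ell+1,2)$ for $u=6$, and the pair $(\ell-1,2)$ for
$u=4$. In every case, the embedding
$$
  E_{\ell+1}:\gr(k')_{\rb\otimes\omega^{-2}}\longrightarrow\gr(k)_{\rb}
$$
is therefore bijective. If $\sum x_t\Sh_t$ is injective on the source, then
$\sum t^{-1}x_t\Sh_t$ is injective on the target by Lemma \ref{lem:E2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We verify condition (2) of Lemma \ref{lem:criterion}. If $T_\ell\notin\m$, it
is Proposition \ref{prop:TW}(b). If $k$ is admissible, then so is every
$k-i(\ell-1)\ge2$ with $i\ge0$. For each of these weights, the injectivity in
Proposition \ref{prop:graded} is a nonempty Zariski open condition on the
coefficients of the combination. As $\F$ is infinite, one combination
satisfies all these conditions. It is then a $\T$-linear injection of
$\S(k)_{\rb}$ into $\N_{r,s}(\F)$, whose eigenspaces are lines.
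\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $2k\le\ell+1$, so $k$ is admissible, and it suffices to exclude
exceptional ideals. If $\rb$ is reducible, its two characters are unramified
outside $\ell$, and $\rb=1\oplus\omega^{2k-1}$ by \eqref{eq:inertia}. Then, for
every $p\mid N$, one of $\alpha_p$ and $p\alpha_p$ is $1$ modulo $\ell$. If $\rb$
is irreducible and exceptional, then $\rb\simeq\rb\otimes\omega^{(\ell-1)/2}$.
The ratio of the two characters in \eqref{eq:inertia} then has order $2$, so
$2k-1=(\ell\mp1)/2$. The hypothesis rules out both possibilities. Finally, if
$r\equiv-\ell\bmod24$ and $2k=\ell-3$, then the displayed product for $p=2$ is
congruent to $63\cdot3/8$ modulo $\ell$.
\end{proof}

\subsection{Weights that are not admissible}
\begin{proof}[Proof of Theorem \ref{thm:2}]
By \eqref{eq:bad}, we have $k=k_0+b(\ell-1)+b'(\ell+1)$ with $b,b'\ge0$, where
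$k_0=2\ell$ if $r\equiv1\bmod4$ and $k_0=2\ell+1$ if $r\equiv3\bmod4$. The
operator $\theta$ is injective on $\S(k_0)$, since its kernel could only
contain multiples of $V\eta$ or $V\eta^3$, whose weights lie in other classes
modulo $\ell-1$. So $\theta^{b'}$ embeds each eigenspace of $\S(k_0)$ in an
eigenspace of $\S(k)$. By Lemma \ref{lem:criterion}, it suffices to treat
$k=k_0$.

Suppose that all eigenspaces of $\S(k_0)$ are lines. Then
$\S(k_0)\simeq\Hom(\T,\F)$ is an injective $\T\otimes\F$-module with
endomorphism ring $\T\otimes\F$. Hence any $\T$-linear map from a submodule $K$
to $\S(k_0)$ has its image in $K$. We apply this to
$\Theta=\theta^{(\ell-1)/2}$, which is $\T$-linear on any submodule killed by
$U^2$.

Let $k_0=2\ell$ and $K=\S(\ell+1)\cap\ker U^2$. Lemma \ref{lem:theta} gives
$\Theta K\subset\S(2\ell)$, so $\Theta K\subset K$. For $f\in K$, the form
$VUf=f-\Theta^2f$ lies in $K\cap\ker\theta=0$. Thus $U$ is injective on
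$U\S(\ell+1)$, which it maps into $\S(2)$. With Lemma \ref{lem:U}(2), this gives
\begin{equation}\label{eq:ineq1}
  \dim\S\Big(\frac{\ell+3}2,\ell r\Big)\le\dim\S(2,r)+\dim\S(1,-r).
\end{equation}

Let $k_0=2\ell+1$ and $K=\S(\ell+2)\cap\ker U$. Lemma \ref{lem:theta} with
$n=(\ell-3)/2$ gives $\theta^nK\subset\S(\ell)$. So
$\Theta K\subset\S(2\ell+1)$, and again $\Theta K\subset K$. By
\eqref{eq:theta}, this forces $\theta^nK\subset\S(1)$. Therefore
\begin{equation}\label{eq:ineq2}
  \dim\S(\ell+2,r)\le\dim\S\Big(\frac{\ell+5}2,\ell r\Big)+\dim\S(1,r).
\end{equation}

All terms in \eqref{eq:ineq1} and \eqref{eq:ineq2} are dimensions of spaces
$M_s(1)$. In both, the left side minus the right side grows by $1$ when $\ell$
grows by $24$. The formula for $\dim M_s(1)$ shows that this difference is
positive for $\ell=29,31,37,41,43,47,59,73$. So it is positive for every prime
$\ell\ge29$, a contradiction.

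Now let $r\notin\{1,3,21,23\}$, which means that $\epsilon_p=1$ for some
$p\mid N$. Put $i=2$ if $k_0=2\ell$ and $i=3$ otherwise. By \eqref{eq:Yang}, for
$\ell\ge29$ there are newforms of weight $\ell-1$ on $\Gamma_0(N)$ with any
prescribed signs. Choose one, with representation $\rb_0$, such that
$\rb=\rb_0\otimes\omega^i$ has the signs attached to $r$ in weight $2k_0$. The
eigenvalue of $U_p$ on this newform is then congruent to $-1/p$, so the proof
of Corollary \ref{cor} shows that $\rb_0$ is not exceptional. The argument above
applies to the $\rb$-parts separately. There the terms $\S(1,\pm r)$ disappear,
and by \eqref{eq:dim} the left side of \eqref{eq:ineq1} or \eqref{eq:ineq2}
exceeds the right side by $d(\ell-1,i)>0$. So multiplicity one fails for $\rb$.
\end{proof}

\subsection{The prime $2$}\label{sec:two}
\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\mathcal W$ be the $\F_2$-span of the reductions of $\eta^n$ for $n>0$ with
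$(n,6)=(r,6)$. It contains $\S_{r,s}(\F_2)$. For $p\nmid N$, put
$$
  H_p\sum a(n)q^{n/e}=\sum\big(a(pn)+a(n/p)\big)q^{n/e}.
$$
Nicolas and Serre \cite{NS} for $N=2$, and Monsky \cite{Monsky} for $N=6$,
proved that the $H_p$ act locally nilpotently on $\mathcal W$, and that the
completed algebra they generate is
$$
  \mathcal H=\F_2[[H_3,H_5]]\qquad\text{or}\qquad
  \mathcal H=\F_2[[H_7,H_{13}]][\varepsilon]/(\varepsilon^2),
$$
respectively. The coefficient of $q^{1/e}$ embeds $\mathcal W$ in the dual of
$\mathcal H$. So the common kernel of the $H_p^2$ has dimension at most $4$ or
$8$, respectively.

Formula \eqref{eq:Hecke} shows that $T_p\equiv H_p^2\bmod2$. There are $4$ or $8$
possible values of $r$, and each $\eta^r$ is an eigenform. Hence these forms
are a basis of the common kernel, and only $\eta^r$ has its exponents in
$r/24+\Z$. The kernel of $\Sh_{r_0}$ on $\S_{r,s}(\F_2)$ is stable under the
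nilpotent operators $T_p$. If it were nonzero, it would therefore contain
$\eta^r$. But $\Sh_{r_0}\eta^r=q+\cdots$. So $\Sh_{r_0}$ is injective modulo $2$.
The two lattices have the same rank by \eqref{eq:Yang}, and the theorem follows.
\end{proof}

\end{document}
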